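\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\riem}{Rm}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\newcommand{\one}{\mathbf 1}

\title{Diameter bounds in 3d Ricci flows via integral pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gianniotis' theorem that the diameter and the $L^1$ norm of the curvature stay bounded along a compact three dimensional Type I Ricci flow. The proof is a Gronwall inequality for the total scalar curvature, weighted by an exponential of Hamilton's pinching ratio. In a separate final section we show that the same weight also recovers the theorem of Fang--Li, in which the Type I assumption is dropped.
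\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact connected manifold without boundary, and let $g(t)$, $t\in[0,T)$, $T<+\infty$, be Riemannian metrics on $M$ evolving by the Ricci flow
\[
\frac{\partial g}{\partial t}=-2\ric_{g(t)}.
\]
In dimension three, the work of Hamilton \cite{Ham82,Ham95} and Perelman \cite{Per02} describes the flow near each point of large curvature. Apart from caps and small closed manifolds, one sees a thin tube modelled on $\mathbb S^2\times\mathbb R$. This description does not say how long the tubes may become as they pinch, and Perelman \cite[Section 13.2]{Per02} left open whether the resulting horns have finite diameter.

For Type I singularities, Gianniotis \cite{G25} answered the question with the following theorem. Our purpose is to give a short proof of it.

\begin{theorem}\label{thm:main}
Let $g(t)$, $t\in[0,T)$, be a smooth Ricci flow on a compact three dimensional manifold $M$ such that, for some $C_I<+\infty$,
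\begin{equation}\label{eqn:typeI}
|\riem|\leq \frac{C_I}{T-t}
\end{equation}
on $M\times[0,T)$. Then there is $C<+\infty$ such that, for every $t\in[0,T)$,
\[
\diam_{g(t)}(M)\leq C\qquad\text{and}\qquad \int_M|\riem|\,d\vol_{g(t)}\leq C.
\]
\end{theorem}

The constant depends only on the flow, that is, on $g(0)$ and $T$. When $T$ is the singular time, it therefore depends on $g(0)$ alone.

Theorem \ref{thm:main} is proved in Sections \ref{sec:prelim}--\ref{sec:typeI}. Section \ref{sec:general}, which is not needed for it, adds one ingredient and gives a new proof of the following result of Fang--Li \cite{FL25}.

\begin{theorem}\label{thm:general}
Theorem \ref{thm:main} holds without assumption \eqref{eqn:typeI}.
\end{theorem}

\subsection{Discussion of the problem}
By Topping \cite{Top05}, the diameter of a 3d Ricci flow is controlled by the $L^1$ norm of the scalar curvature $R$. Kleiner--Lott \cite{KL18} bounded $R$ in $L^p$ for every $p<1$, and the shrinking $\mathbb S^2\times\mathbb S^1$ shows that $p=1$ is the endpoint. Under \eqref{eqn:typeI}, the Hamilton--Ivey estimate bounds the growth rate of the $L^1$ norm by a multiple of $\big((T-t)|\log(T-t)|\big)^{-1}$, which just fails to be integrable.

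The existing proofs overcome this by analysing the flow on all scales at once. Gianniotis \cite{G25} decomposes the flow into neck regions. He then proves that their packing measures are Ahlfors regular, using pointed entropy, non-degeneration of almost splitting maps and an induction on scales. Gianniotis--Leskas \cite{GL25} extend the $L^1$ bound to Type I flows in every dimension. Fang--Li \cite{FL25} remove the Type I assumption in dimensions three and four, combining neck regions with a \L ojasiewicz inequality and the structure theory of Ricci flow limit spaces. Li \cite{Li26} carries that approach over to singular Ricci flows.

The proof below uses none of these tools. Its inputs are three classical estimates: Hamilton--Ivey pinching, Perelman's pointwise bounds for the derivatives of $R$, and no local collapsing.

\subsection{Discussion of the proof}
Add a constant to $R$ to obtain a positive function $\rho$, and set $f=1-2|\ric|^2/\rho^2$. Up to lower order terms, $f$ vanishes on the cylinder and
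\[
\frac{d}{dt}\int\rho=-\int\rho^2f .
\]
So the integral grows only where $f<0$. By a computation of Hamilton \cite[Section 10]{Ham82}, $f$ satisfies a heat equation whose source, at such points, is at least a multiple of $\rho f^2$. Consequently, inserting the weight $1+e^{-Kf}$ lowers the growth rate to $O(\rho/K)$. Under \eqref{eqn:typeI} this is integrable in time if $K$ grows like $\log^2(T-t)$.

The price is the new term $-K'\int\rho fe^{-Kf}$, which is too large to be estimated pointwise. The main observation is that $K'$ is constant in space, while $\rho f$ is a divergence up to quadratic terms. After one integration by parts, the new term is absorbed wherever $\rho$ is comparable to $(T-t)^{-1}$. We cut off the remaining points. The mass lost through the cutoff pays for the errors that the cutoff creates, and it also accounts for the curvature left behind.

Integrating a commutator identity against a function of a pinching quantity is an idea from Huisken's work on mean curvature flow \cite{Hu84}. The identity we use goes back to Berger--Ebin \cite{BE69}, and the cutoff is of the kind used in the integral maximum principle \cite{Gr94}.

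\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,g(t))_{t\in[0,T)}$ is a smooth compact connected 3d Ricci flow with $T<+\infty$. We write $\Box=\partial_t-\Delta$. Unless otherwise indicated, integrals are over $M$ with respect to $d\vol_{g(t)}$, so that $\frac{d}{dt}\int u=\int(\Box-R)u$. The letter $C$ denotes constants that depend only on the flow. In particular, they do not depend on $t$ or on the parameters $K$ and $\varepsilon$ introduced later.

Set
\[
c=1+2\max_M|R(\cdot,0)|,\qquad \rho=R+c .
\]
Since $\min_MR$ is non-decreasing, we have
\begin{equation}\label{eqn:basic}
\rho\geq\max(1,|R|),\qquad d\vol_{g(t_1)}\leq e^{cT}d\vol_{g(t)}\quad\text{for } t\leq t_1 .
\end{equation}

\subsection{A priori estimates}
We use the following standard results.
\begin{enumerate}
\item[(P1)] The Hamilton--Ivey estimate \cite{Ham95,Iv93}, in the weak form $|\riem|\leq C\rho$.
\item[(P2)] No local collapsing \cite[Section 4]{Per02}. There is $\kappa>0$ such that, if $r\leq1$ and $|\riem|(\cdot,t)\leq r^{-2}$ in $B(x,t,r)$, then $\vol_{g(t)}B(x,t,r)\geq\kappa r^3$.
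\item[(P3)] Canonical neighbourhoods \cite[11.7 and 12.1]{Per02}, \cite[Sections 46 and 52]{KL08}. If $R(x_j,t_j)\to+\infty$, then a subsequence of $(M,R(x_j,t_j)g(t_j),x_j)$ converges smoothly to a time slice of a $\kappa$-solution. This is a complete non-flat ancient Ricci flow with bounded non-negative curvature which is non-collapsed at all scales.
\end{enumerate}
In the proof of Theorem \ref{thm:main}, (P3) enters only through the following well known consequence.

\begin{lemma}\label{lemma:apriori}
There is $A\geq1$ such that, on $M\times[0,T)$,
\[
|\riem|\leq A\rho,\qquad |\nabla\rho|^2+|\nabla\riem|^2\leq A\rho^3,\qquad|\partial_t\rho|\leq A\rho^2 .
\]
\end{lemma}

\begin{proof}
The first bound is (P1). By (P3) and $\partial_tR=\Delta R+2|\ric|^2$, the other two hold wherever $R\geq R_0$, for some $R_0$. They also hold on $M\times[0,T/2]$, by compactness. Let $(x,t)$ be any other point. Integrating the bounds on $\{R\geq R_0\}$, first along geodesics and then backwards in time, gives $\rho\leq C$ on a backward parabolic neighbourhood of $(x,t)$ of definite size. Now (P1) and Shi's local estimates \cite{Shi89} bound $\nabla\riem$ and $\nabla^2\riem$ at $(x,t)$.
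\end{proof}

\subsection{Diameter and total curvature}
The next lemma is a version of Topping's estimate \cite{Top05}. We include the usual covering proof; compare \cite[Section 3]{Li26}.

\begin{lemma}\label{lemma:diam}
For every $t\in[0,T)$ we have $\diam_{g(t)}(M)+\int|\riem|\leq C\int\rho$.
\end{lemma}

\begin{proof}
The curvature term is covered by (P1). Let $r_x=(4A\rho(x,t))^{-1/2}$. Since $|\nabla\rho^{-1/2}|\leq\sqrt A/2$, on $B(x,t,r_x)$ the function $\rho$ is within a factor $2$ of $\rho(x,t)$, and $|\riem|\leq r_x^{-2}$. Hence (P2) gives $r_x\leq C\int_{B(x,t,r_x)}\rho$.

By Vitali's lemma, any minimizing geodesic is covered by finitely many balls $B(x_i,t,3r_{x_i})$ such that the balls $B(x_i,t,r_{x_i})$ are disjoint. Its length is then at most $6\sum_i r_{x_i}\leq C\int\rho$.
\end{proof}

\section{The pinching function}\label{sec:pinching}

\subsection{Algebraic inequalities}
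At a given point, choose an orthonormal eigenbasis of $\ric$. Let $k_i$ be the sectional curvature of the plane orthogonal to the $i$-th vector, and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $k_1,k_2,k_3$. The eigenvalues of $\ric$ are $\sigma_1-k_i$. Writing $\riem(h,h)=R_{ikjl}h_{ij}h_{kl}$, we find
\begin{equation}\label{eqn:sigma}
R=2\sigma_1,\quad|\ric|^2=2\sigma_1^2-2\sigma_2,\quad \riem(\ric,\ric)=2\sigma_1^3-4\sigma_1\sigma_2+6\sigma_3 .
\end{equation}

\begin{definition}
We set
\[
S=\frac{\ric}{\rho},\qquad f=1-2|S|^2,\qquad P=\frac{4(\sigma_2^2-3\sigma_1\sigma_3)}{\rho^4},\qquad Q=\frac{\sigma_1\sigma_2-9\sigma_3}{\rho^3},
\]
and call $f$ the pinching function.
\end{definition}

All four quantities are bounded, by (P1).

\begin{lemma}\label{lemma:algebra}
We have $P\geq0$ and
\begin{align}
-f&\leq4\sqrt P,\label{eqn:fP}\\
-f&\leq-8Q+12P+C\rho^{-1}.\label{eqn:fQ}
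\end{align}
\end{lemma}

\begin{proof}
By \eqref{eqn:basic} and \eqref{eqn:sigma}, $\rho^2f\geq R^2-2|\ric|^2=4\sigma_2$. Let $a_1,a_2,a_3$ be the products $k_ik_j$, $i<j$. They cannot all be negative, so we may assume $a_1\geq0$. Then
\[
\rho^4P=2\sum_{i<j}(a_i-a_j)^2,\qquad -\sigma_2\leq(a_1-a_2)+(a_1-a_3)\leq\rho^2\sqrt P ,
\]
which proves $P\geq 0$ and \eqref{eqn:fP}. For \eqref{eqn:fQ}, multiply the identity
\[
-\sigma_1^2\sigma_2=-\sigma_1(\sigma_1\sigma_2-9\sigma_3)+3(\sigma_2^2-3\sigma_1\sigma_3)-3\sigma_2^2
\]
by $16\rho^{-4}$, drop the last term, and use $2\sigma_1/\rho=1-c/\rho$.
\end{proof}

\subsection{The weighted scalar curvature}

\begin{definition}
Given a smooth function $K=K(t)\geq1$ of time alone, we set
\[
\chi=e^{-Kf},\qquad u=\rho(1+\chi),\qquad D=\rho\chi\left(K|\nabla S|^2+K\rho P+K^2|\nabla f|^2\right).
\]
\end{definition}

Note that $D\geq0$ and $f(1-\chi)\geq0$.

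\begin{lemma}[Evolution]\label{lemma:evolution}
We have
\[
(\Box-R)u\leq-D-\rho^2f(1-\chi)-(2\rho+K')\rho f\chi+CKu .
\]
\end{lemma}

\begin{proof}
The standard equations
\[
\Box\rho=2|\ric|^2=\rho^2(1-f),\qquad \Box|\ric|^2=-2|\nabla\ric|^2+4\riem(\ric,\ric)
\]
and the quotient rule give Hamilton's formula
\[
\Box f=2\langle\nabla\log\rho,\nabla f\rangle+4|\nabla S|^2+8\left(\rho|S|^4-\riem(S,S)\right).
\]
By \eqref{eqn:sigma}, $\rho^4P=|\ric|^4-R\riem(\ric,\ric)$. Hence
\[
\rho|S|^4-\riem(S,S)=\rho P-c\rho^{-1}\riem(S,S)\geq\rho P-C.
\]
Now $(\Box-R)\rho=c\rho-\rho^2f$, and
\[
(\Box-R)(\rho\chi)=\chi(\Box-R)\rho-\rho\chi\left(K'f+K\Box f+K^2|\nabla f|^2\right)+2K\chi\langle\nabla\rho,\nabla f\rangle .
\]
The last term cancels the contribution of the drift term in $\Box f$. Therefore
\[
(\Box-R)u\leq-\rho^2f(1+\chi)-K'\rho f\chi-D+CKu,
\]
which is the claim.
\end{proof}

\begin{lemma}[Integration by parts]\label{lemma:parts}
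At each time, every Lipschitz function $h\geq0$ on $M$ satisfies
\[
-\int h\rho f\chi\leq C\int\left(\frac{hD}{\rho\sqrt K}+h\chi+\chi|\nabla h||\nabla S|\right).
\]
\end{lemma}

\begin{proof}
Let $s_i=(\sigma_1-k_i)/\rho$ be the eigenvalues of $S$. Commuting derivatives and evaluating in the eigenbasis, we obtain
\[
S_{ik}\left(\nabla_j\nabla_iS_{jk}-\nabla_i\nabla_jS_{jk}\right)=k_1(s_2-s_3)^2+k_2(s_3-s_1)^2+k_3(s_1-s_2)^2=\rho Q .
\]
Multiply by $h\chi$ and integrate by parts once. Since $S$ is bounded,
\[
\left|\int h\chi\rho Q\right|\leq C\int\chi\left(h|\nabla S|^2+hK|\nabla f||\nabla S|+|\nabla h||\nabla S|\right).
\]
The result now follows from \eqref{eqn:fQ}, because
\[
\rho\chi\left(|\nabla S|^2+\rho P+K|\nabla f||\nabla S|\right)\leq\frac{2D}{\sqrt K}.\qedhere
\]
\end{proof}

\section{Type I Ricci flows}\label{sec:typeI}

\subsection{The cutoff}
Write $\tau=T-t$. With $A$ as in Lemma \ref{lemma:apriori}, define
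\[
E=\{2A\tau\rho<1\},\qquad y=\max\left(1,\frac1{2A\tau\rho}\right),\qquad\zeta=e^{1-y},\qquad m=\frac{y}{2\tau}\one_E .
\]
The function $\zeta$ is locally Lipschitz, takes values in $(0,1]$, and equals $1$ outside $E$. On $E$, Lemma \ref{lemma:apriori} gives
\[
\partial_ty\geq y\left(\tau^{-1}-A\rho\right)\geq m,\qquad|\nabla y|^2\leq A\rho y^2=m .
\]
Hence, almost everywhere,
\begin{equation}\label{eqn:zeta}
\partial_t\zeta\leq-m\zeta,\qquad|\nabla\zeta|\leq\sqrt m\,\zeta,\qquad\langle\nabla\zeta,\nabla\rho\rangle\geq0 .
\end{equation}
From $ye^{1-y}\leq1$ and the definitions, we also have
\begin{equation}\label{eqn:zeta2}
\zeta\leq2A\tau\rho,\qquad m\rho=\frac{\one_E}{4A\tau^2}.
\end{equation}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
Suppose that \eqref{eqn:typeI} holds. Then
\[
\sup_{t\in[0,T)}\int\zeta\rho+\int_0^T\left(\int\zeta m\rho\right)dt\leq C .
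\]
\end{proposition}

\begin{proof}
For $\varepsilon\in(0,1]$ to be fixed below, we choose
\[
K=\left(1+\varepsilon\log\frac T\tau\right)^2,\qquad\text{so that}\qquad K'=\frac{2\varepsilon\sqrt K}{\tau}.
\]
The function $t\mapsto\int\zeta u$ is locally Lipschitz, and for almost every $t$
\[
\frac d{dt}\int\zeta u=\int\Big(\zeta(\Box-R)u+u\,\partial_t\zeta-\langle\nabla\zeta,\nabla u\rangle\Big).
\]
Since $\nabla u=(1+\chi)\nabla\rho-K\rho\chi\nabla f$, \eqref{eqn:zeta} implies
\[
-\langle\nabla\zeta,\nabla u\rangle\leq\zeta\rho\chi\sqrt m\,K|\nabla f|\leq\tfrac12\zeta(D+mu).
\]
Together with $\partial_t\zeta\leq-m\zeta$ and Lemma \ref{lemma:evolution}, this gives
\begin{equation}\label{eqn:start}
\frac d{dt}\int\zeta u\leq\int\zeta\left(-\tfrac12(D+mu)-2\rho^2f\chi-K'\rho f\chi+CKu\right).
\end{equation}
It remains to estimate the two terms that contain $f$.

For the first, \eqref{eqn:fP} gives
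\begin{equation}\label{eqn:term1}
-2\rho^2f\chi\leq8\rho^2\chi\sqrt P\leq\frac D8+\frac{128\rho^2\chi}{K}\leq\frac D8+\frac{C}{K\tau}u .
\end{equation}
The last step is our only use of the Type I assumption.

For the second, we split $\zeta=\zeta(1-\zeta)+\zeta^2$. Since $0\leq 1-\zeta\leq\one_E$, \eqref{eqn:fP} and \eqref{eqn:zeta2} give
\begin{equation}\label{eqn:term2}
\begin{aligned}
-K'\zeta(1-\zeta)\rho f\chi&\leq8\varepsilon\zeta\chi\,\rho\sqrt{KP}\;\frac{\one_E}\tau\\
&\leq4\varepsilon\zeta\chi\left(K\rho^2P+\frac{\one_E}{\tau^2}\right)\leq C\varepsilon\zeta(D+mu).
\end{aligned}
\end{equation}
To the other part we apply Lemma \ref{lemma:parts} with $h=K'\zeta^2$. By \eqref{eqn:zeta2} and \eqref{eqn:zeta},
\[
h\leq4A\varepsilon\sqrt K\,\zeta\rho,\qquad|\nabla h|\leq2\sqrt m\,h .
\]
In particular $\chi|\nabla h||\nabla S|\leq C\varepsilon\zeta\rho\chi\,(K|\nabla S|^2+m)$, and so
\begin{equation}\label{eqn:term3}
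-\int K'\zeta^2\rho f\chi\leq C\varepsilon\int\zeta(D+mu)+CK\int\zeta u .
\end{equation}

The constants above do not depend on $\varepsilon$. Fixing $\varepsilon$ small enough and inserting \eqref{eqn:term1}--\eqref{eqn:term3} into \eqref{eqn:start}, we arrive at
\[
\frac d{dt}\int\zeta u+\frac14\int\zeta mu\leq C\left(\frac1{K\tau}+K\right)\int\zeta u .
\]
Now $\int_0^T(K\tau)^{-1}dt=\varepsilon^{-1}$ and $\int_0^TK\,dt<+\infty$. Since $u\geq\rho$, Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t_1\in[0,T)$. By Lemma \ref{lemma:diam}, it suffices to bound $\int\rho$ at time $t_1$. We divide the points $x\in M$ into three sets, according to the value of $b=(8A\rho(x,t_1))^{-1}$.

If $b>T/2$, then $\rho(x,t_1)\leq C$. By \eqref{eqn:basic}, these points contribute at most $C$.

If $b<T-t_1$, then $\zeta(x,t_1)\geq e^{-3}$. By Proposition \ref{prop:main}, these points also contribute at most $C$.

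Otherwise, the times $t$ with $b\leq\tau\leq2b$ all lie in $[0,t_1]$. Since $|\partial_t\rho^{-1}|\leq A$, at these times we have $6Ab\leq\rho(x,t)^{-1}\leq10Ab$, and hence $\frac32\leq y(x,t)\leq5$. Thus $(x,t)\in E$ and $\zeta(x,t)\geq e^{-4}$, so \eqref{eqn:zeta2} gives
\[
\int_0^{t_1}(\zeta m\rho)(x,t)\,dt\geq e^{-4}\int_b^{2b}\frac{d\tau}{4A\tau^2}=e^{-4}\rho(x,t_1).
\]
Integrate over these $x$ with respect to $d\vol_{g(t_1)}$. By \eqref{eqn:basic} and Proposition \ref{prop:main}, their contribution is again at most $C$.
\end{proof}

\section{Ricci flows without the Type I assumption}\label{sec:general}

To prove Theorem \ref{thm:general} we take $K$ constant and apply Lemma \ref{lemma:parts} with $h=2\rho$. This produces an error $K^{-1}\rho|\nabla\ell|^2$, where $\ell=\log\rho$, which we control through the evolution of $\int|\nabla\ell|^2$.

On a neck, the first spherical harmonics of the cross-section are neutral for that evolution. We exclude them by the Kazdan--Warner identity \cite{KW74,BE87}: on a closed surface $(\Sigma,\gamma)$ with Gauss curvature $k_\gamma$,
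\begin{equation}\label{eqn:KW}
\int_\Sigma X(k_\gamma)\,dA_\gamma=0\qquad\text{for every conformal vector field }X .
\end{equation}
This identity was put to a similar use by Struwe \cite{St02} and Brendle \cite{Br13}.

\subsection{Necks}
Passing to a double cover, we may assume that $M$ is orientable. Let $\mathcal C$ be the round cylinder $\mathbb S^2\times\mathbb R$ of scalar curvature $1$, and let $\mathcal C'$ be its quotient by $(p,s)\mapsto(-p,-s)$. Up to scaling, these are the only time slices of orientable 3d $\kappa$-solutions whose sectional curvature is not everywhere positive; see \cite[Chapter 9]{MT07}.

If $\rho(x_j,t_j)\to+\infty$ and $\limsup f(x_j,t_j)\leq0$, then the limit in (P3) has $\sigma_2\leq0$ at its base point. It is therefore $\mathcal C$ or $\mathcal C'$, and $f(x_j,t_j)\to0$. This has two consequences.
\begin{enumerate}
\item[(N1)] For every $\delta>0$, $\rho$ is bounded on $\{f\leq-\delta\}$.
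\item[(N2)] Let $N=\{\rho\geq\eta^{-1},\ f\leq\eta\}$. For $(x,t)\in N$, the pointed manifold $(M,\rho(x,t)g(t),x)$ is as close as we wish to $\mathcal C$ or $\mathcal C'$, in the smooth pointed sense, provided that $\eta>0$ is small enough.
\end{enumerate}

\begin{lemma}\label{lemma:sphere}
There are $\varepsilon_0>0$ and $C_0<+\infty$ with the following property. Let $g$ be a metric on $\mathbb S^2\times(-1,1)$ that is $\varepsilon_0$-close in $C^{[1/\varepsilon_0]}$ to that of $\mathcal C$. Define $\rho,\ell,S$ using any constant $c\in[0,\varepsilon_0]$, and write $d\vol_g=d\mu\,ds$. Then, on $\Sigma=\mathbb S^2\times\{0\}$,
\[
\int_\Sigma\rho|\nabla\ell|^2d\mu\leq\int_\Sigma\left(\tfrac12|\nabla^2\ell|^2+C_0\rho|\nabla S|^2\right)d\mu .
\]
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\varepsilon_0\to0$ and $C_0\to+\infty$, omitting the index. Denote the left-hand side by $\delta^2$. In $L^2(\Sigma,\mu)$ we then have $\|\nabla^2\ell\|^2\leq2\delta^2$ and $\|\nabla S\|=o(\delta)$.

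The least eigenvalue $\lambda$ of $S$ tends to $0$ and the other two tend to $\frac12$. So $\lambda$ has a smooth unit eigenvector field $e\to\partial_s$, with $|\nabla e|+|\nabla\lambda|\leq C|\nabla S|$. The contracted Bianchi identity gives $(\frac12-\lambda)e(\ell)=(\Div S)(e)$, hence $\|e(\ell)\|=o(\delta)$.

Let $\bar\ell$ be the mean of $\ell$ over $\Sigma$. Since $\Sigma$ is totally geodesic in $\mathcal C$, the functions $(\ell-\bar\ell)/\delta$ are bounded in $W^{2,2}(\Sigma)$. A subsequence converges weakly in $W^{2,2}$, and strongly in $W^{1,2}$, to a function $w$ on the round sphere of Gauss curvature $\frac12$ with
\begin{equation}\label{eqn:w}
\int_{\mathbb S^2}|\nabla w|^2=1,\qquad\int_{\mathbb S^2}|\nabla^2w|^2\leq2 .
\end{equation}

\noindent\textbf{Claim.} $\int_{\mathbb S^2}X(w)=0$ for every conformal vector field $X$ of the round sphere.

\begin{proof}[Proof of the claim]
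Let $\omega_1,\omega_2,\omega_3=e^\flat$ be a local oriented orthonormal coframe, with connection forms $\omega_{ij}$, so that $d\omega_i=\sum_j\omega_{ij}\wedge\omega_j$ and $|\omega_{13}|+|\omega_{23}|\leq C|\nabla e|$. Since $e$ is an eigenvector of $\ric$,
\[
d\omega_{12}=\omega_{13}\wedge\omega_{32}-k\,\omega_1\wedge\omega_2,\qquad k=\rho\left(\tfrac12-\lambda\right)-\tfrac c2 ,
\]
where $k$ is the sectional curvature of $e^\perp$. Note that $\delta^{-1}d(k|_\Sigma)\to\frac12dw$ in $L^2$.

Equip $\Sigma$ with the metric $\gamma=(\omega_1^2+\omega_2^2)|_\Sigma$, which converges smoothly to the round one. Its connection form is $\omega_{12}+\theta$, where $\theta$ is determined on $\Sigma$ by
\[
\theta\wedge\omega_2=\omega_{13}\wedge\omega_3,\qquad\theta\wedge\omega_1=-\omega_{23}\wedge\omega_3.
\]
The form $\theta$ does not depend on the choice of $\omega_1,\omega_2$, and $|\theta|\leq C|\nabla e|$. Moreover,
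\[
(k-k_\gamma)\,dA_\gamma=\omega_{13}\wedge\omega_{32}+d\theta .
\]
If $X$ is conformal for $\gamma$, then \eqref{eqn:KW} and integration by parts give
\[
\left|\int_\Sigma X(k)\,dA_\gamma\right|=\left|\int_\Sigma\Div_\gamma X\,(\omega_{13}\wedge\omega_{32}+d\theta)\right|\leq C\|X\|_{C^2}\|\nabla e\|=\|X\|_{C^2}\,o(\delta).
\]
The conformal fields of $\gamma$ form the kernel of an elliptic operator, and by uniformization this kernel has dimension six. By elliptic estimates, an $L^2$-orthonormal basis of it subconverges smoothly to a basis of the conformal fields of the round sphere. Dividing by $\delta$ and passing to the limit proves the claim.
\end{proof}

The eigenvalues of $-\Delta$ on this sphere are $0,1,3,\ldots$, and eigenfunctions with eigenvalue $1$ have conformal gradients. By the claim, $w$ is orthogonal to them. Bochner's formula now gives
\[
\int_{\mathbb S^2}|\nabla^2w|^2=\int_{\mathbb S^2}\left((\Delta w)^2-\tfrac12|\nabla w|^2\right)\geq\frac52\int_{\mathbb S^2}|\nabla w|^2,
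\]
which contradicts \eqref{eqn:w}.
\end{proof}

\subsection{The gradient estimate}

\begin{proposition}\label{prop:gradient}
There is $\eta>0$ such that
\[
\frac d{dt}\int|\nabla\ell|^2\leq-\frac1{10}\int\rho|\nabla\ell|^2+C\int\left(\rho|\nabla S|^2+\rho^2\one_{\{f>\eta\}}+\rho\right).
\]
\end{proposition}

\begin{proof}
Choose $\eta$ small in (N2), fix a time, and regard $N$ as a subset of $M$. We measure distances with the metric $\rho g$. In this metric, the ball of radius $1000$ around any point of $N$ is almost isometric to a ball in $\mathcal C$ or $\mathcal C'$. On these models, define the height to be $s$ and $|s|$ respectively. The distance between two points of a model is at least their difference in height, and exceeds it by at most $\sqrt2\pi<5$.

Let $\{x_j\}$ be a maximal $100$-separated subset of $N$. Let $U_j$ be the set where the height, in the chart around $x_j$, differs from that of $x_j$ by less than $101$. The sets $U_j$ cover $N$. No point lies in four of them: in a single chart, the four centres would have heights at least $90$ apart and within $110$ of the height of that point.

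Each $U_j$ is a union of cross-sections, and Lemma \ref{lemma:sphere} is invariant under rescaling $g$ and $c$. We integrate it in $s$, lifting to $\mathcal C$ if the model is $\mathcal C'$, and sum over $j$. This gives
\begin{equation}\label{eqn:neck}
\int_N\rho|\nabla\ell|^2\leq\frac32\int|\nabla^2\ell|^2+3C_0\int\rho|\nabla S|^2 .
\end{equation}

Since $\Box\ell=\rho(1-f)+|\nabla\ell|^2$ and $|\nabla f|\leq C|\nabla S|$, Bochner's formula and Young's inequality give
\begin{align*}
(\Box-R)|\nabla\ell|^2&=-2|\nabla^2\ell|^2+4\nabla^2\ell(\nabla\ell,\nabla\ell)+(\rho-2\rho f+c)|\nabla\ell|^2-2\rho\langle\nabla\ell,\nabla f\rangle\\
&\leq-\tfrac74|\nabla^2\ell|^2+\beta\rho|\nabla\ell|^2+C\rho|\nabla S|^2,
\end{align*}
where $\beta=\frac{31}{30}-2f+\rho^{-1}(c+16|\nabla\ell|^2)$. By (N2), $\beta\leq\frac{16}{15}=\frac76-\frac1{10}$ on $N$ if $\eta$ is small. Outside $N$, Lemma \ref{lemma:apriori} gives $\beta\leq C$ and
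\[
\rho|\nabla\ell|^2\leq A\rho^2\leq A\left(\rho^2\one_{\{f>\eta\}}+\eta^{-1}\rho\right).
\]
Integrating over $M$ and using \eqref{eqn:neck} proves the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $K$ be a large constant, and let $C_K$ denote constants that may also depend on $K$. Lemma \ref{lemma:parts} with $h=2\rho$ and Young's inequality give
\[
-2\int\rho^2f\chi\leq\int\left(\frac D2+\frac CK\rho\chi|\nabla\ell|^2+Cu\right).
\]
Where $\chi>2$ we have $\rho\leq C_K$, by (N1), and hence $\rho\chi|\nabla\ell|^2\leq C_Ku$. Therefore, by Lemma \ref{lemma:evolution},
\[
\frac d{dt}\int u\leq\int\left(-\frac D2-\rho^2f(1-\chi)+\frac{C_1}K\rho|\nabla\ell|^2+C_Ku\right),
\]
with $C_1$ independent of $K$. By Proposition \ref{prop:gradient}, the quantity
\[
\mathcal F=\int\left(u+\frac{10C_1}K|\nabla\ell|^2\right)
\]
satisfies
\[
\mathcal F'\leq C_K\mathcal F+\int\left(\frac CK\left(\rho|\nabla S|^2+\rho^2\one_{\{f>\eta\}}\right)-\frac D2-\rho^2f(1-\chi)\right).
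\]

For large $K$ the last integrand is non-positive. Indeed, where $f\leq K^{-1}\log K$ the indicator vanishes and $\chi\geq K^{-1}$, so $D\geq\rho|\nabla S|^2$. Where $f>K^{-1}\log K$ we have $\rho^2f(1-\chi)\geq\frac{\log K}{2K}\rho^2$, while the positive terms are at most $C\rho^2/K$, by Lemma \ref{lemma:apriori}.

Hence $\mathcal F'\leq C_K\mathcal F$, and $\int\rho\leq\mathcal F$ is bounded on $[0,T)$. The theorem follows from Lemma \ref{lemma:diam}.
\end{proof}

\end{document}
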